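\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\re}{\operatorname{Re}}
\def\R{\mathbb{R}}
\def\LL{\mathcal{L}}
\def\HH{\mathcal{H}}
\def\JJ{\mathcal{J}}
\def\RR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\1{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}

\title{Necessary and sufficient conditions for a spectral gap in the
self-similar fragmentation and growth-fragmentation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a growth-fragmentation equation has a spectral gap in the
space $L^2(\phi/G)$ defined by its Perron eigenfunctions. For rates comparable
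to powers and a general distribution of fragments, the gap exists if and only
if a non-resonance condition and an isoperimetric inequality on half-lines
hold. For kernels of self-similar type we also characterize the
entropy-entropy dissipation inequality.

In particular, for the kernels considered by C\'aceres, Ca\~nizo and Mischler
this inequality holds for all admissible exponents. With constant growth every
homogeneous kernel, mitosis included, has a gap, while for self-similar
fragmentation the gap is equivalent to the inequality.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

We consider particles of size $x>0$ which grow with speed $a(x)$ and break into
smaller ones. After removing the exponential growth of the population, their
density solves
\begin{equation}\label{eq:gf}
\partial_t g_t+\partial_x(a g_t)+(\lambda+B)g_t=\LL_+g_t,
\qquad (ag_t)(0)=0,\qquad g_0=g_{in}.
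\end{equation}
The gain operator, its adjoint and the total fragmentation rate are
\begin{gather*}
\LL_+g(x)=\int_x^\infty b(y,x)g(y)\,dy,\qquad
\LL_+^*f(x)=\int_0^x b(x,y)f(y)\,dy,\\
B(x)=\int_0^x\frac yx\, b(x,y)\,dy .
\end{gather*}
Here $b(x,\cdot)$ is a measure, which we write as a function. The two model
cases are the \emph{growth-fragmentation equation}, $a=1$, and the
\emph{self-similar fragmentation equation}, $a(x)=x$. By the solution of
\eqref{eq:gf} we mean the sum of the Duhamel series in which $\LL_+$ is treated
as a perturbation.

\paragraph{Asymptotic behavior}
The number $\lambda$ and the profiles $G,\phi$ solve the Perron problem
\begin{align}
(aG)'+(\lambda+B)G&=\LL_+G, & (aG)(0)&=0,\label{eq:G}\\
-a\phi'+(\lambda+B)\phi&=\LL_+^*\phi, & \textstyle\int\phi G&=1.\label{eq:phi}
\end{align}
Put $H=L^2(\phi G^{-1}dx)$ and $\Pi g=(\int\phi g)\,G$. We say that there is a
\emph{spectral gap} if, for some $C,\beta>0$,
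\begin{equation}\label{SG}
\norm{g_t-\Pi g_{in}}_H\le Ce^{-\beta t}\norm{g_{in}-\Pi g_{in}}_H
\qquad(t\ge0,\ g_{in}\in H).\tag{SG}
\end{equation}

\paragraph{Entropy}
With $u=g/G$, the quadratic relative entropy of \cite{MMP05} and its
dissipation are
\[
H_2[g|G]=\int\phi G\,(u-1)^2,\quad
D^b[g|G]=\iint_{x<y}\phi(x)b(y,x)G(y)\,(u(x)-u(y))^2 .
\]
The \emph{entropy-entropy dissipation inequality} states that, for some
$\beta>0$,
\begin{equation}\label{EED}
2\beta\,H_2[g|G]\le D^b[g|G]
\qquad\text{for all }g\in L^1(\phi)\text{ with }\textstyle\int\phi g=1.\tag{EED}
\end{equation}
It gives \eqref{SG} with $C=1$.

\paragraph{Assumptions on the coefficients}
We write $f\asymp g$ when $f/g$ lies between two positive constants. The first
three hypotheses are in force throughout.

\begin{hyp}\label{h:b}
$b(x,\cdot)$ is a nonnegative measure on $(0,x)$, measurable in $x$. For some
$\kappa>1$ and $\vartheta\in(0,1)$,
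\[
\int_0^x b(x,y)\,dy\le\kappa B(x),\qquad
\int_0^x y^2b(x,y)\,dy\le\vartheta x^2B(x)\qquad(x>0).
\]
\end{hyp}

\begin{hyp}\label{h:power}
The function $a$ is continuous on $(0,\infty)$. We have $a\asymp x^{\alpha_0}$,
$B\asymp x^{\gamma_0}$ on $(0,1]$ and $a\asymp x^{\alpha}$, $B\asymp x^{\gamma}$
on $[1,\infty)$, where
\[
\delta:=\gamma_0+1-\alpha_0>0,\qquad \gamma+1-\alpha>0 .
\]
\end{hyp}

\begin{hyp}\label{h:eigen}
Problem \eqref{eq:G}--\eqref{eq:phi} has a solution with $\lambda>0$ and
$G,\phi>0$, such that $\phi$ is locally Lipschitz, $\phi\le C(1+x^k)$ for some
$k$, and $\int(1+B)(1+x^j)G<\infty$ for all $j\ge0$. When $a(x)=x$ we take
$\lambda=1$ and $\phi$ linear.
\end{hyp}

The last hypothesis only says that the objects under study exist. By Doumic and
Gabriel \cite[Theorem 1 and Lemma 1]{DG10}, it follows from the first two if
$\int b(x,y)\,dy=\kappa B(x)$ and
$\int_0^{\epsilon x}b(x,y)\,dy\le C\epsilon^\mu B(x)$ for some $\mu\ge0$ with
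$\mu>\alpha_0-1$. In the two model cases, all three follow from Hypotheses
1.1--1.5 of \cite{CCM11}. For some results we need more structure.

\begin{hyp}\label{h:ss}
There is a finite measure $p$ on $(0,1)$ such that
\begin{equation}\label{eq:ss}
\LL_+^*f(x)\asymp B(x)\int f(zx)\,p(dz),
\qquad\text{uniformly in $x>0$ and $f\ge0$.}
\end{equation}
\end{hyp}

We call $b$ \emph{positive} if $p$ can be taken to be Lebesgue measure, that is,
if $b(x,y)\asymp B(x)/x$. We call it \emph{homogeneous} if \eqref{eq:ss} is an
equality and $B=B_0x^\gamma$. Equal mitosis is $p=2\delta_{1/2}$.

\paragraph{Previous results}
C\'aceres, Ca\~nizo and Mischler \cite{CCM11} proved \eqref{EED} for
$b(x,y)\asymp x^{\gamma-1}$, with $0<\gamma\le2$ if $a=x$, and with $0<\gamma<2$
(or $b=2B/x$, $B$ constant) if $a=1$. They extended the gap to $L^2(\phi+x^k)$
for large $k$, assuming $0<\gamma<1$ when $a=1$.

Balagu\'e, Ca\~nizo and Gabriel \cite{BCG13} proved \eqref{EED} for power-like
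$a$ and $B$ and self-similar kernels with $p$ bounded below. They need
$\gamma\neq0$ and, when $\alpha_0\le1$, an upper bound on $\gamma_0$, and they
leave open whether a gap exists without this bound. Gabriel and Salvarani
\cite{GS14} treated $a=x$, $b=2x^{\gamma-1}$, $\gamma\ge2$ in the different
space $L^2(x\,dx)$.

For mitosis \eqref{EED} is false \cite{LP09}, and with $a=x$ the solutions
oscillate \cite{BDG19}. For the related TCP process, Monmarch\'e \cite{Mon15}
obtained decay of the variance in terms of an $H^1$ norm of the datum. Gaps in
weighted $L^1$ spaces are known for many kernels
\cite{MS16,BG20,CGY21,VW22}. Since the dynamics is not reversible, they do not
in general give a gap in $H$.

\paragraph{Main results}
Let
\[
\pi(dx)=\phi G\,dx,\qquad J=a\phi G,\qquad \tau(x)=\int_1^x\frac{ds}{a(s)} .
\]
Our criterion consists of a \emph{non-resonance} condition,
\begin{equation}\label{N}
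\begin{gathered}
\text{there is no sequence $\xi_n\to+\infty$ such that}\\
e^{i\xi_n(\tau(y)-\tau(x))}\to1\quad\text{for $b(y,x)\,dx\,dy$-almost every }(x,y),
\end{gathered}\tag{N}
\end{equation}
and an \emph{isoperimetric inequality}: for some $K>0$,
\begin{equation}\label{I}
\pi((0,x])\,\pi((x,\infty))\le K J(x)\qquad(x>0).\tag{I}
\end{equation}
The latter is a restriction only as $x\to0$ and as $x\to\infty$.

\begin{thm}\label{thm:gap}
The spectral gap \eqref{SG} holds if and only if \eqref{N} and \eqref{I} hold.

Moreover, \eqref{I} always holds near $0$ if $\alpha_0<1$, and near infinity if
$\gamma>0$. Under Hypothesis \ref{h:ss}, condition \eqref{N} holds unless
$a(zx)\equiv z\,a(x)$ for $p$-almost every $z$. In particular it holds if
$(\alpha_0,\alpha)\ne(1,1)$.
\end{thm}

The entropy inequality is governed by \emph{Cram\'er's condition}
\begin{equation}\label{C}
\liminf_{|\xi|\to\infty}\int|1-z^{i\xi}|^2\,p(dz)>0 .\tag{C}
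\end{equation}
It holds if $p$ has a nonzero absolutely continuous part. It fails if $p$ is
purely atomic, by Dirichlet's approximation theorem.

\begin{thm}\label{thm:eed}
Assume Hypothesis \ref{h:ss} and one of the following:
\begin{itemize}
\item[(a)] $\gamma>0$;
\item[(b)] $b$ is positive;
\item[(c)] $a=1$, $b$ is homogeneous, and $p((0,z])\le Cz^\mu$ for some $\mu>0$.
\end{itemize}
Then \eqref{EED} holds if and only if $p$ satisfies \eqref{C} and
\begin{equation}\label{eq:Z}
\operatorname*{ess\,liminf}_{x\to0}\Big(B+\frac{\LL_+G}{G}\Big)>0 .
\end{equation}
\end{thm}

Condition \eqref{eq:Z} is void if $\gamma_0\le0$. To check it in other cases, we
say that a measure $\nu$ on $(0,1)$ is \emph{reverse doubling} if, for some
$\eta\in(0,1)$,
\[
\nu((0,\eta z])\le\tfrac12\,\nu((0,z])\qquad(0<z\le1).
\]
This is the case if $\nu$ vanishes near $0$, or has a density comparable to a
power there.

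\begin{thm}\label{thm:main}
Assume Hypothesis \ref{h:ss}.
\begin{enumerate}
\item If $b$ is positive, \eqref{EED} holds for all the exponents allowed by
Hypothesis \ref{h:power}. For $b\asymp x^{\gamma-1}$ this means all $\gamma>0$
if $a=x$, and all $\gamma>-1$ if $a=1$.
\item Let $a=x$. Then \eqref{SG} and \eqref{EED} are equivalent. They hold if
and only if $p$ satisfies \eqref{C} and
\begin{equation}\label{eq:I0}
\int_0^x yG(y)\,dy\le Cx^2G(x)\qquad(0<x\le1).
\end{equation}
The bound \eqref{eq:I0} holds if $z\,p(dz)$ is reverse doubling.
\item Let $a=1$, and if $\gamma\le0$ assume that $b$ is homogeneous. Then
\eqref{SG} holds for every $p$. If $p$ is reverse doubling, \eqref{EED} holds if
and only if \eqref{C} does.
\item Let $a=1$ or $a=x$, let $b\asymp x^{\gamma-1}$ with $\gamma>0$, and let
$\beta$ be the constant in \eqref{EED}. For every $k>3$ and $0<\omega<\beta$
there is $C$ such that, in $\HH=L^2((\phi+x^k)dx)$,
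\[
\norm{g_t-\Pi g_{in}}_\HH\le Ce^{-\omega t}\norm{g_{in}-\Pi g_{in}}_\HH
\qquad(t\ge0,\ g_{in}\in\HH).
\]
\end{enumerate}
\end{thm}

Points 1 and 4 contain the main theorem of \cite{CCM11} and remove its upper
bounds on $\gamma$. The range $k>3$ is the whole range in which $\Pi$ is
bounded on $\HH$. Point 1 also answers the question of \cite{BCG13} for bounded
fragment distributions. Point 3 gives a gap in $H$ for mitosis, where the
entropy inequality fails.

Condition \eqref{I} cannot be dropped from Theorem \ref{thm:gap}. In Section
\ref{sec:ex} we show that it may fail at either end under Hypotheses 1.1--1.5
of \cite{CCM11}. Our results have two limitations: the constants come from
arguments by contradiction and are not explicit, and \eqref{EED} is
characterized only for the kernels of Theorem \ref{thm:eed}.

\paragraph{Strategy}
As in \cite{BW18,CGY21}, we use $\phi$ to turn \eqref{eq:gf} into a Markov
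process. An approximate eigenfunction with imaginary eigenvalue has small
dissipation, so it almost solves the pure transport equation. A Hardy
inequality then forces it to be close to a multiple of $e^{i\xi\tau}$, which
\eqref{N} excludes.

The Hardy inequality is of Muckenhoupt's type \cite{Muc72}, and the necessity of
\eqref{I} is the easy half of Cheeger's inequality \cite{LS88}. The idea of
recovering the transport derivative from the equation is familiar in kinetic
theory \cite{AAMN}, and gradient inequalities for invariant laws of such
processes were used in \cite{Mon15}. For \eqref{EED} we replace the chains of
reactions of \cite{CCM11} by a comparison of the rates at which jumps leave and
reach a given size.

Section \ref{sec:ineq} contains the functional inequalities, and Sections
\ref{sec:bounds} and \ref{sec:ssbounds} the bounds on the profiles. They are
combined in Section \ref{sec:proof}.

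\section{Resolvent and entropy dissipation inequalities}\label{sec:ineq}

Let $\Lambda(x)=\int_1^x(\lambda+B)/a$. By \eqref{eq:G}, the function
$aGe^\Lambda$ is nondecreasing, and we take it right-continuous. Thus $G$, like
$\phi$, is bounded above and below on compact subsets of $(0,\infty)$. Define
\[
m(dx,dy)=\phi(x)b(y,x)G(y)\,dx\,dy\quad\text{on }\{x<y\},\qquad
q=\frac{\LL_+^*\phi}{\phi}.
\]
The function $q$ is locally bounded. The measure $m$ is finite by Hypotheses
\ref{h:b} and \ref{h:eigen}. Its $y$-marginal is $q\pi$ and its $x$-marginal is
$\phi\LL_+G$. We set
\[
N(s)=m(\{x\le s\}),\qquad D(u)=\int|u(x)-u(y)|^2\,dm,
\]
so that $D^b[g|G]=D(g/G)$. Equations \eqref{eq:G} and \eqref{eq:phi} give
$J'=\phi\LL_+G-qJ/a$ as measures, and $J(0+)=0$. Hence we have the level
crossing identity
\begin{equation}\label{eq:flux}
J(s)=N(s)-\int_0^sq\,d\pi=m(\{x\le s<y\}).
\end{equation}

Let $X_t$ be the Markov process which follows $\dot x=a(x)$ and jumps from $y$
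to $x$ at rate $\phi(x)b(y,x)/\phi(y)$. It is killed if it reaches infinity or
if its jumps accumulate. Denote by $P_t$ its semigroup, by
$\RR_\zeta=\int_0^\infty e^{-\zeta t}P_t\,dt$ its resolvent, and put
\[
\JJ f(y)=\frac1{\phi(y)}\int_0^y\phi(x)b(y,x)\,(f(x)-f(y))\,dx .
\]
Norms without a subscript are those of $L^2(\pi)$. The next lemma is proved in
Section \ref{sec:semigroup}.

\begin{lem}\label{lem:semigroup}
The measure $\pi$ is invariant, $P_t$ is a $C_0$-semigroup of contractions on
$L^2(\pi)$, and $g_t/G=P_t^*(g_{in}/G)$. If $F$ is bounded and $\re\zeta>0$, then
$f=\RR_\zeta F$ is bounded and locally Lipschitz, and
\begin{gather}
\zeta f-af'-\JJ f=F\quad\text{a.e.},\label{eq:res}\\
2\re\zeta\,\norm f^2+D(f)=2\re\int F\bar f\,d\pi .\label{eq:energy}
\end{gather}
\end{lem}

Thus \eqref{SG} says that $P_t$ is exponentially stable on the subspace
$L^2_0(\pi)$ of functions with mean zero.

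\begin{prp}\label{prp:nec}
\eqref{SG} implies \eqref{N} and \eqref{I}.
\end{prp}

\begin{proof}
Fix $t$ such that $P_t$ has norm at most $1/2$ on $L^2_0(\pi)$, and start $X$
from $\pi$. For $h\ge0$, the expected sum of $h(X_s,X_{s-})$ over the jump times
$s\le t$ is $t\int h\,dm$.

Let $E=(0,s]$. The process can enter $E$ only by a jump, so \eqref{eq:flux} gives
\[
tJ(s)\ge\mathbb P(X_0\notin E,\ X_t\in E)=\int\1_{E^c}P_t\1_E\,d\pi
\ge\tfrac12\,\pi(E)\pi(E^c).
\]
This is \eqref{I}.

Suppose that a sequence $\xi_n$ violates \eqref{N}, and put
$f_n=e^{i\xi_n\tau}$. Between jumps $\tau(X_s)$ increases with speed one, so
\[
\mathbb E\,|f_n(X_t)-e^{i\xi_nt}f_n(X_0)|
\le t\int|e^{i\xi_n(\tau(y)-\tau(x))}-1|\,dm\to0 .
\]
As $|f_n|=1$, it follows that $\norm{P_tf_n}\to1$. But $\int f_n\,d\pi\to0$ by
the Riemann--Lebesgue lemma, which contradicts the choice of $t$.
\end{proof}

\begin{prp}\label{prp:suff}
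Assume \eqref{N}, and that for some $K$
\begin{equation}\label{eq:hardy-cond}
\int_0^x(1+q)\,d\pi\le KJ(x)\ \ (x\le1),\qquad
\int_x^\infty(1+q)\,d\pi\le KJ(x)\ \ (x\ge1).
\end{equation}
Then \eqref{SG} holds.
\end{prp}

\begin{proof}
\textbf{First step (Hardy inequality).} Let $w$ be bounded and locally Lipschitz,
with $w(1)=0$. By Fubini's theorem and \eqref{eq:hardy-cond},
\[
\int_1^\infty|w|^2(1+q)\,d\pi\le\int_1^\infty2|w||w'|\,KJ\,dx
=2K\int_1^\infty|w|\,|aw'|\,d\pi,
\]
and likewise on $(0,1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:hardy}
\int|w|^2(1+q)\,d\pi\le4K^2\int\frac{|aw'|^2}{1+q}\,d\pi .
\end{equation}

\smallskip\noindent\textbf{Second step (approximate eigenfunctions).} By the
Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN00}, a $C_0$-semigroup on a
Hilbert space is exponentially stable if its resolvent exists and is uniformly
bounded on $\{\re\zeta>0\}$. Suppose that this bound fails on $L^2_0(\pi)$. Then
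there are $\zeta_n=\epsilon_n+i\xi_n$ with $\epsilon_n>0$, and bounded functions
$F_n$ of mean zero, such that $\norm{F_n}\to0$ and $f_n=\RR_{\zeta_n}F_n$ has
norm one. By \eqref{eq:energy}, $\epsilon_n\to0$ and $D(f_n)\to0$.

Put $w_n=e^{-i\xi_n\tau}f_n$. By \eqref{eq:res},
$|aw_n'|=|\epsilon_nf_n-F_n-\JJ f_n|$. The Cauchy--Schwarz inequality gives
$\int|\JJ f_n|^2(1+q)^{-1}d\pi\le D(f_n)$. Therefore
\[
\int\frac{|aw_n'|^2}{1+q}\,d\pi\to0 .
\]
With $c_n=w_n(1)$, we deduce that $f_n-c_ne^{i\xi_n\tau}\to0$ locally uniformly
and, by \eqref{eq:hardy}, in $L^2(\pi)$. Hence $|c_n|\to1$ and
$\int e^{i\xi_n\tau}d\pi\to0$. Since $D(f_n)\to0$, along a subsequence
\[
e^{i\xi_n(\tau(y)-\tau(x))}\to1\qquad m\text{-almost everywhere}.
\]
By \eqref{N}, this subsequence is bounded, and we may assume $\xi_n\to\xi$. Then
$\int e^{i\xi\tau}d\pi=0$, so $\xi\ne0$. Also $e^{i\xi(\tau(y)-\tau(x))}=1$ almost
everywhere, so the sequence $n|\xi|$ violates \eqref{N}.
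\end{proof}

We turn to the entropy inequality. Under Hypothesis \ref{h:ss} both marginals of
$m$ have densities, so $D(u)$ depends only on the class of $u$. By truncation,
\eqref{EED} is equivalent to $2\beta\norm u^2\le D(u)$ for bounded real $u$ with
mean zero.

\begin{prp}\label{prp:eed}
Assume Hypothesis \ref{h:ss}. Then \eqref{EED} implies \eqref{C}, and it implies
\eqref{SG} with $C=1$ and the same $\beta$. Conversely, \eqref{EED} holds if
\eqref{C} holds and, for some compact set $Q\subset(0,\infty)$ and all bounded $u$,
\begin{equation}\label{eq:tight}
\norm u^2\le C\,D(u)+C\int_Q|u|^2\,d\pi .
\end{equation}
\end{prp}

\begin{proof}
Assume \eqref{EED}. By \eqref{eq:energy}, $\RR_\zeta$ has norm at most
$(\zeta+\beta)^{-1}$ on $L^2_0(\pi)$ for $\zeta>0$. This gives \eqref{SG} by the
Hille--Yosida theorem. If \eqref{C} failed, then $z^{i\xi_n}\to1$ $p$-almost
everywhere for some $\xi_n\to\infty$. The functions $x^{i\xi_n}$ would have
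dissipation tending to $0$ and variance tending to $1$, which is impossible.

For the converse, suppose that $u_n$ are bounded and real, with mean zero,
$\norm{u_n}=1$ and $D(u_n)\to0$. By \eqref{eq:tight}, we reach a contradiction
if $v_n(s)=u_n(e^s)$ tends to $0$ in $L^2_{loc}(\R)$ along a subsequence.

\smallskip\noindent\textbf{First step (weak limits).} Let $\varpi$ be the image
under $z\mapsto-\log z$ of the restriction of $p$ to $[e^{-t_0},1)$. For $t_0$
large, \eqref{C} gives $c_0>0$ such that
\begin{equation}\label{eq:c0}
\int|1-e^{i\xi t}|^2\varpi(dt)\ge c_0\qquad\text{for all large }|\xi|.
\end{equation}
By \eqref{eq:ss}, for every $L$,
\begin{equation}\label{eq:transl}
\int\!\!\int_{-L}^L|v_n(s)-v_n(s-t)|^2\,ds\,\varpi(dt)\to0 .
\end{equation}
Along a subsequence, $v_n\to v$ weakly in $L^2_{loc}$, and $v_n^2\,ds$ converges
vaguely to a measure $\mu$. By \eqref{eq:transl}, $\varpi$-almost every $t$ is a
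period of both $v$ and $\mu$. The common periods form a closed subgroup of $\R$,
which is not contained in a lattice because of \eqref{eq:c0}. Hence $v$ is
constant and $\mu=c_1\,ds$. Since the $u_n$ have mean zero and are bounded in
$L^2(\pi)$, we get $v=0$.

\smallskip\noindent\textbf{Second step (strong convergence).} Let
$\chi\in C_c^\infty(\R)$ be real. The Fourier transform of $\chi v_n$ tends to
$0$ in $L^2_{loc}$. By Plancherel's identity, \eqref{eq:c0} and
\eqref{eq:transl},
\begin{align*}
c_0c_1\int\chi^2
&\le\lim_n\iint|(\chi v_n)(s)-(\chi v_n)(s-t)|^2\,ds\,\varpi(dt)\\
&=c_1\iint|\chi(s)-\chi(s-t)|^2\,ds\,\varpi(dt)
\le c_1t_0^2\,\varpi(\R)\int|\chi'|^2 .
\end{align*}
Dilating $\chi$ shows that $c_1=0$, as required.
\end{proof}

\section{Bounds for the profiles}\label{sec:bounds}

This section does not use Hypothesis \ref{h:ss}. We begin with small sizes.

\begin{lem}\label{lem:zero}
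For small $x$ we have
\[
q\le2\kappa B,\qquad N/2\le J\le N,\qquad \int_0^xq\,d\pi\le J(x).
\]
If $\alpha_0<1$, then $\phi$ has a finite positive limit at $0$, and \eqref{I}
holds near $0$.
\end{lem}

\begin{proof}
Take $r$ with $\kappa\int_0^rB/a\le1/4$, and let $y<x\le r$. Since
$a\phi'\ge-\LL_+^*\phi$, we have $\phi(y)\le\phi(x)+\frac14\sup_{(0,x]}\phi$. So
$\sup_{(0,x]}\phi\le2\phi(x)$, and $q\le2\kappa B$. By \eqref{eq:flux}, $J\le N$,
whence
\[
\int_0^xq\,d\pi=\int_0^x\frac qa\,J\le\tfrac12N(x).
\]
The remaining inequalities follow from \eqref{eq:flux}.

If $\alpha_0<1$, then $\Lambda(0+)$ is finite, and $\phi e^{-\Lambda}$ is
nonincreasing and bounded near $0$. Also
$\pi((0,x])\le N(x)\int_0^x1/a\le CJ(x)$.
\end{proof}

For $k\ge2$, Hypothesis \ref{h:b} gives $\LL_+^*x^k\le\vartheta Bx^k$. As
$xB/a\to\infty$, we can fix $R_k\ge1$ such that $ka/x\le\frac{1-\vartheta}2B$ on
$[R_k,\infty)$. Put $C_0=2/(1-\vartheta)$.

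\begin{lem}\label{lem:tail}
For $k\ge2$ and $y\ge s\ge R_k$,
\begin{gather}
\int_s^\infty(\lambda+B)\,(x/s)^k\,G\,dx\le C_0\,(aG)(s),\label{eq:tail1}\\
(aG)(y)\le\int_y^\infty(\lambda+B)G\le C_0\,(s/y)^k(aG)(s).\label{eq:tail2}
\end{gather}
Moreover, for $s\ge R_2$,
\begin{equation}\label{eq:tail3}
\int_s^\infty q\,d\pi\le CJ(s)+C\int_s^\infty(\lambda+B)\,d\pi .
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{eq:G} by $x^k$ and integrate over $(s,\infty)$. The boundary term
at infinity vanishes along a sequence, because $x^kaG$ is integrable there. We get
\[
\int_s^\infty\Big(\lambda+B-\frac{ka}x\Big)x^kG
\le s^k(aG)(s)+\vartheta\int_s^\infty Bx^kG,
\]
which gives \eqref{eq:tail1}. Integrating \eqref{eq:G} over $(y,\infty)$ and using
\eqref{eq:tail1} gives \eqref{eq:tail2}.

Let $\sigma$ be the measure $\LL_+G$. For $x\ge R_2$ we have
$\sigma((x,\infty))\le\kappa\int_x^\infty BG\le C(aG)(x)$. Since
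$a\phi'\le(\lambda+B)\phi$,
\begin{align*}
\int_{(s,\infty)}\phi\,d\sigma
&\le\phi(s)\,\sigma((s,\infty))
+\int_s^\infty\frac{(\lambda+B)\phi}{a}(x)\,\sigma((x,\infty))\,dx\\
&\le CJ(s)+C\int_s^\infty(\lambda+B)\,d\pi .
\end{align*}
By \eqref{eq:flux}, $\int_s^\infty q\,d\pi=J(s)+\int_{(s,\infty)}\phi\,d\sigma$.
\end{proof}

To estimate $\phi$ we use a comparison principle, as in \cite{CCM11,BCG13}, for
the operator $\cS v=-av'+(\lambda+B)v-\LL_+^*v$. Duality with $G$ allows us to
avoid truncating the domain.

\begin{lem}\label{lem:comp}
Let $v$ be locally Lipschitz on $(0,\infty)$, with $|v|\le C(1+x^k)$ for some $k$.
\begin{enumerate}
\item If $v$ vanishes near $0$ and $\cS v$ has constant sign a.e., then $v=0$.
\item If $v\ge0$ on $(0,R]$ and $\cS v\ge0$ a.e.\ on $(R,\infty)$, then $v\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case, \eqref{eq:G} gives
\[
\int_0^LG\,\cS v=-(aGv)(L)+\int_{(0,L]}v\,\LL_+G-\int_0^LG\,\LL_+^*v,
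\]
which tends to $0$ as $L\to\infty$. So $\cS v=0$. Then
$|v'(x)|\le C_L\sup_{(0,x]}|v|$ on $(0,L]$, and $v=0$ by Gronwall's lemma.

In the second case, $\cS v_-=-\cS v-\LL_+^*v_+$ on $\{v<0\}$, and
$\cS v_-=-\LL_+^*v_-$ a.e.\ elsewhere. Hence $\cS v_-\le0$, and the first point
applies to $v_-$.
\end{proof}

The next bound is that of \cite[Theorem 1.9]{BCG13}, for a general kernel.

\begin{lem}\label{lem:linear}
If $\gamma>0$, then $\phi\asymp x$ on $[1,\infty)$, and $q\asymp B$ for large $x$.
\end{lem}

\begin{proof}
Fix $0<\epsilon<\min\{1,\gamma,\gamma+1-\alpha\}$. Under the probability measure
$y\,b(x,y)\,dy/(xB(x))$, the mean of $y/x$ is at most $\vartheta$. Jensen's
inequality then gives
$\LL_+^*x^{1-\epsilon}\ge\vartheta^{-\epsilon}Bx^{1-\epsilon}$. Therefore
$\cS x^{1-\epsilon}\le-cBx^{1-\epsilon}$ for large $x$.

On the other hand, $\cS x=\lambda x-a=o(Bx^{1-\epsilon})$, and $\cS h=O(B)$ at
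infinity if $h$ is bounded and constant on $[1,\infty)$. So the functions
\[
W=2+x-x^{1-\epsilon}\ge1,\qquad w=(x+x^{1-\epsilon}-2)_+
\]
satisfy $\cS W\ge0\ge\cS w$ on some interval $(R,\infty)$. We have
$cw\le\phi\le CW$ on $(0,R]$, hence everywhere by Lemma \ref{lem:comp}. It follows
that $c(x-\kappa)B\le\LL_+^*\phi\le C(x+\kappa)B$, which gives the bound on $q$.
\end{proof}

Since $x\Lambda'(x)\to\infty$, we have $\phi e^{-\Lambda}\to0$ at infinity. We
record the resulting formula:
\begin{equation}\label{eq:duhamel}
\phi(x)=\int_x^\infty e^{\Lambda(x)-\Lambda(y)}\,\LL_+^*\phi(y)\,\frac{dy}{a(y)} .
\end{equation}

\section{Bounds for kernels of self-similar type}\label{sec:ssbounds}

We now assume Hypothesis \ref{h:ss}. Then $\LL_+G$ is a function, and
\begin{equation}\label{eq:gain}
\LL_+G(x)\asymp\int(BG)(x/z)\,\frac{p(dz)}z\qquad\text{a.e.}
\end{equation}
Put $q^*=\LL_+G/G$, so that the $x$-marginal of $m$ is $q^*\pi$. Bounds on $q^*$
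are understood almost everywhere.

\subsection{Bounds for $G$}

\begin{lem}\label{lem:qstar}
The function $q^*$ is locally bounded on $(0,\infty)$, and $q^*=o(B)$ at infinity.
\end{lem}

\begin{proof}
By \eqref{eq:tail2}, $yB(y)G(y)$ is bounded at infinity, so \eqref{eq:gain} is
locally bounded. For $x\ge R_k$, the same inequality gives
\[
q^*(x)\le CB(x)\int z^{k+\alpha-\gamma-1}p(dz),
\]
with $C$ independent of $k$. The integral tends to $0$ as $k\to\infty$.
\end{proof}

\begin{lem}\label{lem:small}
Assume either that $\alpha_0<1$, and put $j=0$, or that $a=x$, and put $j=1$. Let
$\nu=z^jp$. Then
\begin{equation}\label{eq:Nbounds}
c\,\nu((0,x])\le N(x)\le C\int\min\{1,(x/z)^\delta\}\,\nu(dz)\qquad(x\le1).
\end{equation}
Suppose moreover that $\nu$ is reverse doubling, or that $a=x$ and \eqref{eq:I0}
holds. Then $N\le CxN'$ and $q^*\ge c\,a/x$ near $0$.
\end{lem}

\begin{proof}
In both cases $\phi\asymp x^j$ on $(0,1]$. Put $\rho(y)=y^{1+j}B(y)G(y)$ and
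$\bar\rho(y)=\int_0^y\rho(s)\,ds/s$, which is a bounded function. By
\eqref{eq:gain}, for $x\le1$,
\[
xN'(x)\asymp\int\rho(x/z)\,\nu(dz),\qquad N(x)\asymp\int\bar\rho(x/z)\,\nu(dz).
\]
By Lemma \ref{lem:zero}, $\rho(y)\asymp y^\delta N(y)$ on any interval $(0,L]$. As
$N$ is nondecreasing, $\bar\rho\le C_L\rho$ there. This proves
\eqref{eq:Nbounds}. Splitting the integral at $x/z=L\ge1$, we also get
\begin{equation}\label{eq:split}
N(x)\le C_L\,xN'(x)+C\,\nu((0,x/L]),
\end{equation}
with $C$ independent of $L$.

If $\nu$ is reverse doubling, then
$\nu((0,\eta^nx])\le2^{-n}\nu((0,x])\le C2^{-n}N(x)$. If $a=x$ and \eqref{eq:I0}
holds, then
\begin{equation}\label{eq:logL}
N(x/L)\log L\le\int_{x/L}^xN(s)\,\frac{ds}s\le C\pi((0,x])\le CN(x),
\end{equation}
so $\nu((0,x/L])\le CN(x)/\log L$. In both cases the last term of
\eqref{eq:split} can be absorbed when $L$ is large. Finally,
$q^*=aN'/J\ge aN'/N$.
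\end{proof}

\begin{lem}\label{lem:posG}
If $b$ is positive and $\gamma_0>0$, then $q^*\ge c>0$ near $0$. If $a=x$, then
also $G\asymp1$ near $0$.
\end{lem}

\begin{proof}
If $\alpha_0<1$, apply Lemma \ref{lem:small}. Let $\alpha_0\ge1$. We have
\[
\LL_+G(x)\asymp\int_x^\infty B(y)G(y)\,\frac{dy}y,\qquad
(aGe^\Lambda)(x)=\int_0^xe^\Lambda\LL_+G .
\]
In particular $c\le\LL_+G\le C/x$ on $(0,1]$.

Suppose that $\LL_+G\le Cx^{-s}$ on $(0,1]$, with $0\le s\le1$. For $y\le x\le1$ we
then have $(e^\Lambda\LL_+G)(y)\le Cx^{\alpha_0-s}(e^\Lambda)'(y)$, and so
$G\le Cx^{-s}$. This implies $\LL_+G\le Cx^{-(s-\gamma_0/2)_+}$. After finitely
many steps $G$ is bounded, which gives $q^*\ge c$. If $a=x$, then
$e^\Lambda\asymp x$ on $(0,1]$, and the second formula gives $G\ge c$.
\end{proof}

\subsection{Bounds for $\phi$ when $\gamma\le0$}

\begin{lem}\label{lem:posphi}
If $b$ is positive and $\gamma\le0$, then $q\ge c>0$ for large $x$.
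\end{lem}

\begin{proof}
Take $k\ge2$ with $\phi\le C(1+x^k)$. Fix $s\ge R_k$ and put
$M=\sup_{x\ge s}\phi(x)/x^k$. For $y\ge s$ we have $B(y)/y\le CB(s)/s$. Separating
the fragments smaller than $s$ from the others, we get
\[
\LL_+^*\phi(y)\le C\,\LL_+^*\phi(s)+\vartheta MB(y)y^k .
\]
Insert this in \eqref{eq:duhamel}. On $[R_k,\infty)$ we have
$-(y^ke^{-\Lambda})'\ge\frac{1+\vartheta}2By^ke^{-\Lambda}/a$, and therefore
\[
\phi(x)\le C\,\LL_+^*\phi(s)+\frac{2\vartheta}{1+\vartheta}\,Mx^k\qquad(x\ge s).
\]
Hence $\phi(s)\le Ms^k\le C\LL_+^*\phi(s)$, with $C$ independent of $s$.
\end{proof}

\begin{lem}\label{lem:hom}
Let $a=1$, and let $b$ be homogeneous with $-1<\gamma\le0$. Then $\phi$ is
nonincreasing and $q\ge\lambda$. For large $x$ we have
$\phi(x)\ge e^{-C(\log x)^2}$ and $G(x)\le e^{-cx}$.
\end{lem}

\begin{proof}
Write $\mathcal Af(x)=\int f(zx)\,p(dz)$ and $p_0=p((0,1))>1$. Then $\phi$ is
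$C^1$, and $\phi'=\lambda\phi-B(\mathcal A\phi-\phi)$.

If $\gamma=0$, integrating \eqref{eq:G} gives $\lambda=(p_0-1)B$. So
$\phi-\phi(0+)$ solves $\cS v=0$, and it vanishes by Gronwall's lemma.

If $\gamma<0$, then $\phi'\to-\infty$ at $0$. Thus $\psi(x)=\min_{(0,x]}\phi$
equals $\phi$ near $0$. Almost everywhere on $\{\psi=\phi\}$ we have
$\cS\psi=\LL_+^*(\phi-\psi)\ge0$. On a component $(x_1,x_2)$ of $\{\psi<\phi\}$ we
have $\psi=\phi(x_1)$ and $\phi'(x_1)\ge0$. Since $\psi$ is nonincreasing, there
\[
0\le\mathcal A\psi(x)-\psi(x)\le\mathcal A\phi(x_1)-\phi(x_1).
\]
As $B(x)\le B(x_1)$, this gives $\cS\psi(x)\ge\phi'(x_1)\ge0$. The first point of
Lemma \ref{lem:comp}, applied to $\psi-\phi$, shows that $\psi=\phi$.

In both cases $q=\lambda+B-\phi'/\phi\ge\lambda$. Take $z_0<z_1<1$ with
$p((0,z_0])>0$. Restricting \eqref{eq:duhamel} to $y\le x+1$ gives
$\phi(x)\ge cx^\gamma\phi(z_1x)$ for large $x$. The lower bound on $\phi$ follows
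after $O(\log x)$ iterations. Finally, Lemma \ref{lem:tail} gives
$G(s)\asymp\int_s^\infty G$ for large $s$, so $G$ decays exponentially.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The spectral gap}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Necessity is Proposition \ref{prp:nec}. For sufficiency we check
\eqref{eq:hardy-cond}. Near $0$ it follows from \eqref{I} and Lemma
\ref{lem:zero}. Near infinity, by \eqref{eq:tail3}, it is enough to show that
\[
\int_s^\infty(\lambda+B)\,d\pi\le CJ(s).
\]
If $\gamma\le0$, this follows from \eqref{I}, because $B$ is bounded at infinity.
If $\gamma>0$, it follows from Lemma \ref{lem:linear} and \eqref{eq:tail1}, and it
shows that \eqref{I} always holds near infinity. Proposition \ref{prp:suff} now
gives \eqref{SG}. The assertion for $\alpha_0<1$ is in Lemma \ref{lem:zero}.

Assume Hypothesis \ref{h:ss}, and let $\xi_n$ violate \eqref{N}. For $p$-almost
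every $z$, the $C^1$ function $\Delta_z(y)=\tau(y)-\tau(zy)$ satisfies
$e^{i\xi_n\Delta_z}\to1$ a.e. By the Riemann--Lebesgue lemma, this cannot happen
on an interval where $\Delta_z'\ne0$. So $\Delta_z'\equiv0$, that is,
$a(zy)\equiv z\,a(y)$. Then $a(z^n)=z^na(1)$ for all integers $n$, which forces
$\alpha_0=\alpha=1$.
\end{proof}

\subsection{The entropy-entropy dissipation inequality}

\begin{proof}[Proof of Theorem \ref{thm:eed}]
Assume \eqref{EED}. Then \eqref{C} holds by Proposition \ref{prp:eed}. If
$\pi(E)\le1/2$, then
\[
\beta\,\pi(E)\le D(\1_E)\le\int_E(q+q^*)\,d\pi .
\]
So $q+q^*\ge\beta$ a.e., and \eqref{eq:Z} follows from Lemma \ref{lem:zero}.

For the converse, it is enough to prove \eqref{eq:tight}. Let $u$ be bounded. In
case (c) we may assume $\gamma\le0$, since otherwise (a) applies.

\smallskip\noindent\textbf{First step (large sizes).} By Lemmas \ref{lem:linear},
\ref{lem:posphi} and \ref{lem:hom}, $q\ge c(1+B)$ at infinity. By Lemma
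\ref{lem:qstar}, $q^*\le q/8$ there. We construct a measure $m'\le m$ whose
$y$-marginal is at least $q\pi/2$ for large $y$, and such that for $R\ge1$
\begin{equation}\label{eq:mprime}
\int_{x\le R<y}|u(x)|^2\,dm'\le C_R\int_{r_0}^R|u|^2\,d\pi,
\end{equation}
where $r_0>0$ in cases (a) and (b), and $r_0=0$ in case (c).

In cases (a) and (b), let $m'$ be the restriction of $m$ to $\{x\ge r_0\}$. Then
\eqref{eq:mprime} holds because $q^*$ is locally bounded. In case (a) we take
$r_0=1$: the discarded jumps have rate $O(B/\phi)=o(q)$. In case (b) they make up
a fraction at most $C\int_0^{r_0}\phi\big/\int_0^y\phi$ of $q(y)$, and this is
less than $1/2$ for $y\ge1$ if $r_0$ is small.

In case (c), let $m'$ be the restriction of $m$ to $\{x/y\ge e^{-\sqrt y}\}$. By
Lemma \ref{lem:hom}, the discarded jumps have rate at most
$Ce^{-\mu\sqrt y}/\phi(y)\to0$. For a retained jump with $y>1$ and $z=x/y$, the
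same lemma gives $(BG)(y)/z\le Ce^{-cy+\sqrt y}\le C$. So for $x\le1$, the
$x$-marginal of the restriction of $m'$ to $\{y>1\}$ has density at most
$C\phi(x)\,p((0,x])$. This is at most $C\phi G$, by \eqref{eq:Nbounds} and Lemma
\ref{lem:zero}. On $[1,R]$ we use again that $q^*$ is bounded, and
\eqref{eq:mprime} follows.

Now integrate $|u(y)|^2\le2|u(x)-u(y)|^2+2|u(x)|^2$ against $m'$ over $\{y>R\}$,
with $R$ large:
\[
\frac12\int_R^\infty q|u|^2d\pi
\le2D(u)+2\int_R^\infty q^*|u|^2d\pi+C\int_{r_0}^R|u|^2d\pi .
\]
As $q^*\le q/8$, we obtain
\begin{equation}\label{eq:large}
\int_R^\infty(1+q)|u|^2d\pi\le CD(u)+C\int_{r_0}^R|u|^2d\pi .
\end{equation}

\smallskip\noindent\textbf{Second step (small sizes, $\gamma_0>0$).} Here we are in
case (a) or (b), so $r_0>0$. Since $q\le2\kappa B\to0$ at $0$, condition
\eqref{eq:Z} gives $r>0$ such that $q^*\ge c$ and $q\le q^*/4$ on $(0,r)$.
Exchanging the roles of $x$ and $y$ in the previous computation,
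\[
\int_0^rq^*|u|^2d\pi\le2D(u)+2\int q|u|^2d\pi
\le2D(u)+\frac12\int_0^rq^*|u|^2d\pi+2\int_r^\infty q|u|^2d\pi .
\]
Together with \eqref{eq:large}, this proves \eqref{eq:tight}.

\smallskip\noindent\textbf{Third step (small sizes, $\gamma_0\le0$).} Now
$\alpha_0<1$. On $(0,1]$ we have $\phi\asymp1$ and
\[
w:=x^{\gamma_0-\alpha_0}\,aGe^\Lambda\asymp BG\ge c\,\phi G .
\]
Since $aGe^\Lambda$ is nondecreasing, $w(x/z)/z\ge z^{-\delta}w(x)$ for $z<1$. Fix
an interval $[z_1,z_2]\subset(0,1)$ of positive $p$-measure. By \eqref{eq:ss}, it
contains a point $z$, depending on $u$, such that
$\int_0^1w(y)|u(y)-u(zy)|^2dy\le CD(u)$. A change of variables and the triangle
inequality give
\[
z_2^{-\delta/2}\Big(\int_0^{z_1}w|u|^2\Big)^{1/2}
\le\Big(\int_0^1w(y)|u(zy)|^2dy\Big)^{1/2}
\le\Big(\int_0^1w|u|^2\Big)^{1/2}+C\sqrt{D(u)} .
\]
As $z_2^{-\delta/2}>1$, it follows that
$\int_0^{z_1}|u|^2d\pi\le CD(u)+C\int_{z_1}^1|u|^2d\pi$. Together with
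\eqref{eq:large}, this proves \eqref{eq:tight}.
\end{proof}

\begin{proof}[Proof of points 1--3 of Theorem \ref{thm:main}]
Lebesgue measure satisfies \eqref{C}, so point 1 follows from Theorem
\ref{thm:eed} and Lemma \ref{lem:posG}.

Let $a=x$. Then $\tau(y)-\tau(zy)=-\log z$, so \eqref{N} is equivalent to
\eqref{C}. Since $\gamma>0$, \eqref{I} is equivalent to \eqref{eq:I0}. Hence
\eqref{SG} implies \eqref{C} and \eqref{eq:I0}. These imply \eqref{EED}, by Lemma
\ref{lem:small} and Theorem \ref{thm:eed}, and \eqref{EED} implies \eqref{SG}. If
$zp$ is reverse doubling, Lemma \ref{lem:small} gives
$\pi((0,x])\le\int_0^xN(s)\,ds/s\le CN(x)\le CJ(x)$ near $0$, which is
\eqref{eq:I0}. This proves point 2.

Let $a=1$. By Theorem \ref{thm:gap}, to prove \eqref{SG} we only have to check
\eqref{I} near infinity when $\gamma\le0$. By Lemma \ref{lem:hom} and
\eqref{eq:tail1}, $\pi((s,\infty))\le\phi(s)\int_s^\infty G\le CJ(s)$. If $p$ is
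reverse doubling, then $p((0,z])\le Cz^\mu$ for some $\mu>0$, and \eqref{eq:Z}
holds by Lemma \ref{lem:small}. Theorem \ref{thm:eed} completes the proof of
point 3.
\end{proof}

\subsection{Extension to polynomial weights}

We use the splitting method of \cite{GMM17}, as in \cite{CCM11}. To reach every
$k>3$, we estimate the damped semigroup through its moments.

\begin{proof}[Proof of point 4 of Theorem \ref{thm:main}]
Write $a=x^\alpha$ with $\alpha\in\{0,1\}$. Put $\theta_l=x^\alpha+x^l$, and let
$\norm\cdot_l$ be the norm of $L^2(\theta_l)$. By Lemmas \ref{lem:zero} and
\ref{lem:linear}, $\norm\cdot_k$ is equivalent to the norm of $\HH$.

Let $Q=[r,R]$ if $\alpha=0$, and $Q=(0,R]$ if $\alpha=1$. The bounds on $G$ in
Lemmas \ref{lem:zero}, \ref{lem:tail} and \ref{lem:posG} show that $H$ embeds
continuously in $\HH$, and that multiplication by $\1_Q$ is bounded from $\HH$ to
$H$. Let $U_t$ be the semigroup of \eqref{eq:gf}. Let $S_t$ be the one obtained by
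adding $M\1_Q$ to the loss rate $\lambda+B$, and $T_t$ the one obtained by also
deleting $\LL_+$. Fix $0<\epsilon<k-3$ and let $l=k\pm\epsilon$. We choose first
$r$ small and $R$ large, and then $M$ large, so that the inequalities below hold
for both values of $l$.

\smallskip\noindent\textbf{First step (transport).} For a weight $\theta$ and
$f=T_tg$,
\[
\frac d{dt}\int\theta f^2
=\int\big(a\theta'-a'\theta-2(\lambda+B+M\1_Q)\theta\big)f^2 .
\]
Take $\theta=\theta_l$ if $\alpha=1$, and $\theta=e^{-2\omega x}+x^l\asymp\theta_l$
if $\alpha=0$. The bracket is at most $-2\omega\theta$. This holds at infinity
because $B\to\infty$, on $Q$ because $M$ is large, and near $0$ for $\alpha=0$
because $\theta'/\theta\to-2\omega$ and $\lambda>0$. Hence
$\norm{T_tg}_l\le Ce^{-\omega t}\norm g_l$.

\smallskip\noindent\textbf{Second step (moments).} Put $j=(l-1)/2>1$. By
Minkowski's inequality,
\[
\norm{\LL_+f}_l\le C\int y^{\gamma-1}\norm{\1_{(0,y)}}_l|f(y)|\,dy\le C\int h|f|,
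\qquad h=x^{\gamma+(\alpha-1)/2}+x^{\gamma+j}.
\]
Let $w=x^{j_0}+x^j$, where $j_0=-1/4$ if $\alpha=0$ and $j_0=\min\{\gamma,1\}$ if
$\alpha=1$. Then, for some $c>0$,
\[
aw'-(\lambda+B+M\1_Q)w+\LL_+^*w\le-\omega w-ch .
\]
At infinity this follows from $\LL_+^*x^j\le\vartheta^{\min\{j-1,1\}}Bx^j$, the
other terms being of lower order. On $Q$ it holds for large $M$, since
$a|w'|+\LL_+^*w+h\le Cw$ there. Near $0$ for $\alpha=0$, the term
$w'\sim-x^{-5/4}/4$ dominates.

Applying this inequality to the partial sums of the Duhamel series of $S_t$, we
get $c\int_0^\infty e^{\omega s}\int h\,S_s|g|\,dx\,ds\le\int w|g|$. Since
$S_t=T_t+\int_0^tT_{t-s}\LL_+S_s\,ds$, it follows that
\[
\norm{S_tg}_l\le Ce^{-\omega t}\Big(\norm g_l+\int w|g|\Big).
\]

\smallskip\noindent\textbf{Third step (summation over scales).} Let $I_0=(0,1]$ and
$I_n=(2^{n-1},2^n]$ for $n\ge1$. The integrals $\int_{I_n}w^2/\theta_l$ are
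bounded, so $\norm{S_tg}_l\le Ce^{-\omega t}\norm g_l$ whenever $g$ is supported in
a single $I_n$. On $I_n$ we have $\theta_{k\pm\epsilon}\asymp2^{\pm\epsilon n}\theta_k$.
Using both signs,
\[
\norm{\1_{I_n}S_t(\1_{I_{n'}}g)}_k
\le Ce^{-\omega t}\,2^{-\epsilon|n-n'|/2}\norm{\1_{I_{n'}}g}_k .
\]
Young's inequality for sequences gives $\norm{S_tg}_k\le Ce^{-\omega t}\norm g_k$
for all $g\in\HH$.

Finally, $\Pi$ is bounded on $\HH$ because $k>3$, and
\[
(1-\Pi)U_t=(1-\Pi)S_t+\int_0^t(1-\Pi)U_{t-s}\,M\1_QS_s\,ds .
\]
By \eqref{SG}, the integrand has norm at most $Ce^{-\beta(t-s)}e^{-\omega s}$ on
$\HH$. So $(1-\Pi)U_t$ has norm at most $Ce^{-\omega t}$. We apply this to
$g_{in}-\Pi g_{in}$.
\end{proof}

\section{Appendix}

\subsection{The Markov semigroup}\label{sec:semigroup}

\begin{proof}[Proof of Lemma \ref{lem:semigroup}]
Let $F$ be bounded and $f=\RR_\zeta F$. Conditioning on the first jump gives, for
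$x<x'$,
\[
f(x)=\int_x^{x'}e^{-\int_x^y(\zeta+q)/a}
\Big(F+\frac{\LL_+^*(\phi f)}\phi\Big)(y)\,\frac{dy}{a(y)}
+e^{-\int_x^{x'}(\zeta+q)/a}f(x').
\]
So $f$ is locally Lipschitz and solves \eqref{eq:res}. Since $m$ is finite,
$af'\in L^1(\pi)$.

For any bounded locally Lipschitz $h$ with $ah'\in L^1(\pi)$, identity
\eqref{eq:flux} and Fubini's theorem give
\[
\int ah'\,d\pi=\int Jh'\,ds=\int(h(y)-h(x))\,dm=-\int\JJ h\,d\pi .
\]
The choice $h=|f|^2$ yields \eqref{eq:energy}. The choice $h=f$ yields
$\zeta\int\RR_\zeta F\,d\pi=\int F\,d\pi$. By uniqueness of Laplace transforms,
$\pi$ is invariant. In particular, the process started from $\pi$ is never killed.
Hence $P_t$ is a contraction on $L^2(\pi)$, and it is strongly continuous because
the paths are right-continuous.

By \eqref{eq:phi}, the probability of flowing from $x$ to $x'$ without a jump is
$e^{\Lambda(x)-\Lambda(x')}\phi(x')/\phi(x)$. Therefore the $n$-th term of the
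Duhamel series for $\phi g_t$ is the contribution of the paths with $n$ jumps.
Summing over $n$, we get $\int f\phi g_t=\int(P_tf)\,\phi g_{in}$, that is,
$g_t/G=P_t^*(g_{in}/G)$.
\end{proof}

\subsection{Two equations without a spectral gap}\label{sec:ex}

Both examples satisfy Hypotheses 1.1--1.5 of \cite{CCM11}. They also satisfy
\eqref{N}, because the kernel has a nonzero absolutely continuous part.

\paragraph{Failure at zero}
Let $a=x$, $B=x^3$ and $z_n=2^{-n^2}$. Let $b$ be homogeneous, with $p$
proportional to $\1_{(1/2,1)}\,dz+\sum_{n\ge1}z_n\delta_{z_n}$. Fix $L>1$. By
\eqref{eq:Nbounds}, for large $n$,
\[
N(z_n)\ge cz_n^2,\qquad
N(Lz_n)\le C\Big(z_n^2+L^3\frac{z_n^3}{z_{n-1}}\Big)\le2Cz_n^2,
\]
with constants independent of $L$. For large $L$ this contradicts
\eqref{eq:logL}. So \eqref{eq:I0} fails, and with it \eqref{SG}.

\paragraph{Failure at infinity}
Let $a=1$, $B=x^{-1/2}$ and $x_n=2^{n^2}$. Take $b(x,y)=2B(x)/x$ for
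$x\in\bigcup_n[x_n,x_n+1]$, and $b(x,\cdot)=2B(x)\delta_{x/2}$ otherwise. Fix
$L>0$. By \eqref{eq:duhamel}, $\phi\ge c_Lx_n^{-3/2}$ on $[x_n-L,x_n]$.

Let $M_j$ be the supremum of $\phi$ on $[2^{-j-1}x_n,\frac35x_n]$. For fixed $j$
and large $n$, splitting \eqref{eq:duhamel} at $y=3x/2$ gives
\[
M_j\le C_jx_n^{-1/2}M_{j+1}+C_je^{-c_jx_n}.
\]
As $M_j=O(x_n^k)$, finitely many iterations give $M_1=O(x_n^{-2})$. Hence
$q(x)=2B(x)\phi(x/2)/\phi(x)$ tends to $0$ uniformly on $[x_n-L,x_n)$. Since
$J'\ge-qJ$, we get
\[
\pi((x_n-L,\infty))\ge\tfrac L2\,J(x_n-L)\qquad\text{for large }n .
\]
As $L$ is arbitrary, \eqref{I} fails. Thus, when $\gamma<0$, point 3 of Theorem
\ref{thm:main} is false without some structural assumption on the kernel.

\end{document}
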